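# GCM hypersurfaces in perturbations of Kerr by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shen's existence and uniqueness theorem for general covariant modulated (GCM) hypersurfaces, with the same regularity and the same weights in $r$. Written in terms of three scalar functions, all the GCM conditions together form a small perturbation of a triangular linear system on the round sphere. One contraction solves them. No existence theorem for GCM spheres is used.

## 1. Introduction

GCM hypersurfaces fix the gauge in the proof of Kerr stability by Klainerman and Szeftel [4], which Szeftel [5] extended to the full subextremal range. They were introduced under polarized axial symmetry in [2, §9.8]. Shen [1, Theorem 4.1] constructed them without symmetry. His is the only proof I know, and the mass-centered variant of Fang, Giorgi and Wan [6] adapts it. It has four layers:

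1. GCM spheres are taken from [3], where they are built by iterating an elliptic system for the frame, coupled to equations for the sphere.
2. A second fixed-point argument transports the $\ell=1$ basis along a curve of such spheres.
3. An ODE for the parameters of this curve is derived and shown to be Lipschitz, using fifth-order elliptic identities for $\eta$ and $\underline\xi$.
4. A further argument shows that the solution of the ODE satisfies the required conditions.

**What is new.** We replace all four layers by one contraction for the whole hypersurface (§4). The unknowns are two graph functions and a boost, so there are no integrability conditions. The $\ell=1$ conditions are explicit in the velocity of the leaves (Lemma 2). No derivative is lost, because the elliptic equations gain two derivatives on the $\ell=1$ basis. One pays for the normal vector and the other for comparing two flows.

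The proof also gives slightly more than [1, Theorem 4.1]:

- The hypersurface extends to within $O(\delta)$ of the boundary of the background region.
- The hypothesis $|r-s|+|e_3r-e_3s|\lesssim\delta$ is not needed.
- One derivative fewer is needed in (H3) below.

We do not treat [1, Corollary 4.2], a separate estimate under additional hypotheses.

**Credits and tools.** The frame parametrization and the linearized GCM operator come from [3]. Lemma 2 is equivalent to identities in [1, §4.2]. We rederive the formulas we need. Gittel, Jezierski and Kijowski [7] found preferred codimension-two spheres by the implicit function theorem. Writing a foliation as a family of graphs is standard; see for example [8]. Besides the Gauss and Bianchi equations [9], we use only Whitney's extension theorem and the three standard facts in §3.2.

## 2. The theorem

Let $(\mathcal R,\mathbf g)$ be a smooth vacuum region,
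$$\mathcal R=\{|u-\mathring u|\le\epsilon,\ |s-\mathring s|\le\epsilon\}\times\mathbb S^2,$$
with an outgoing geodesic foliation by spheres $S(u,s)$. These have metric $g$, area radius $r$ and Hawking mass $m$. Put $R=r(\mathring u,\mathring s)$ and $\Upsilon=1-2m/r$. Let $\gamma$ be the unit round metric. The null normals are
$$e_4=\partial_s,\qquad e_3=z\partial_u+\underline\Omega\partial_s+2\underline B,\qquad \mathbf g(e_3,e_4)=-2,\tag{1}$$
with $\underline B$ tangent to the spheres. For an orthonormal tangent frame $e_1,e_2$, define $\Gamma=(p,\underline p,q)$ by
$$p_b(W)=\mathbf g(\mathbf D_We_4,e_b),\quad \underline p_b(W)=\mathbf g(\mathbf D_We_3,e_b),\quad q(W)=\tfrac12\mathbf g(\mathbf D_We_4,e_3).$$
The Ricci coefficients are its values:
$$\Gamma(e_a)=(\chi_{a\cdot},\underline\chi_{a\cdot},\zeta_a),\quad \Gamma(e_3)=2(\eta,\underline\xi,-\underline\omega),\quad \Gamma(e_4)=2(\xi,\underline\eta,\omega).$$
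In a geodesic foliation $\Gamma(e_4)=(0,-2\zeta,0)$. The projected connection is $\nabla$, and the null curvature components are $\alpha,\beta,\rho,{}^*\!\rho,\underline\beta,\underline\alpha$. Put
$$\kappa=\operatorname{tr}\chi,\qquad \underline\kappa=\operatorname{tr}\underline\chi,\qquad \mu=-\operatorname{div}\zeta-\rho+\tfrac12\hat\chi\cdot\hat{\underline\chi},$$
$$\Gamma_g=\{\kappa-\tfrac2r,\ \underline\kappa+\tfrac{2\Upsilon}r,\ \hat\chi,\ \zeta,\ r(\mu-\tfrac{2m}{r^3}),\ r(\rho+\tfrac{2m}{r^3}),\ r\,{}^*\!\rho,\ r\beta,\ r\alpha\},$$
$$\Gamma_b=\{\eta,\ \underline\xi,\ \hat{\underline\chi},\ \underline\omega-\tfrac m{r^2},\ r\underline\beta,\ \underline\alpha,\ \tfrac{z-2}r,\ \tfrac{\underline\Omega+\Upsilon}r,\ \tfrac{e_3r+\Upsilon}r\}.$$

On any sphere, a bar denotes the average and $\|h\|_{\mathfrak h_k}=\sum_{j\le k}\|(r\nabla)^jh\|_{L^2}$. If the sphere carries a triple of functions $J$, then $(h)_{\ell=1}=\int hJ$.

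Primes denote the quantities of another sphere $\mathbf S$ with an adapted null frame. Its transition coefficients $(f,\underline f,\lambda)$ describe two null rotations and a boost. With $\tilde e_4=e_4+f^be_b+\frac14|f|^2e_3$ and $\tilde e_a=e_a+\frac12f_ae_3$,
$$e_4'=\lambda\tilde e_4,\qquad e_a'=\tilde e_a+\tfrac12\underline f_a\tilde e_4,\qquad e_3'=\lambda^{-1}\big(e_3+\underline f^b\tilde e_b+\tfrac14|\underline f|^2\tilde e_4\big).\tag{2}$$
The sphere is **GCM** with respect to a triple $J'$ if
$$\kappa'=2/r',\qquad \underline\kappa',\ \mu'\in\operatorname{span}(1,J').\tag{3}$$

**Hypotheses.** Fix $m_0>0$ and $N=s_{max}\ge5$, and let $0<\delta\le\epsilon$. Write $\mathfrak d\in\{\nabla_3,r\nabla_4,r\nabla\}$ and $\tilde{\mathfrak d}\in\{e_3-(z+\underline\Omega)e_4,\ r\nabla\}$.

**(H1)** We have $|m-m_0|\lesssim\epsilon$ and, with components taken in the two stereographic charts,
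$$|\mathfrak d^{\le N}(\Gamma_g,\underline B^a)|\lesssim\epsilon r^{-2},\qquad |\mathfrak d^{\le N}(\Gamma_b,\ r^{-2}g_{ab}-\gamma_{ab})|\lesssim\epsilon r^{-1}.$$

**(H2)** $J$ is a smooth triple of functions of $y\in\mathbb S^2$ alone. On $S(\mathring u,\mathring s)$,
$$(R^2\Delta_g+2)J=O(\epsilon),\qquad \overline{J^{(i)}J^{(j)}}=\tfrac13\delta_{ij}+O(\epsilon),\qquad \|J\|_{\mathfrak h_{N+1}}\lesssim R.$$

**(H3)** On each $S(u,s)$ we have $\kappa=2/r+\dot\kappa$, and $\underline\kappa-\dot{\underline\kappa}$ and $\mu-\dot\mu$ lie in $\operatorname{span}(1,J)$, where
$$r^2|\tilde{\mathfrak d}^{\le N}(\dot\kappa,\dot{\underline\kappa})|+r^3|\tilde{\mathfrak d}^{\le N}\dot\mu|+r|\tilde{\mathfrak d}^{\le N}e_3J|\lesssim\delta.$$

**(H4)** For some constant $m_{(0)}$, on each $S(u,s)$,
$$|(\operatorname{div}\eta)_{\ell=1}|+|(\operatorname{div}\underline\xi)_{\ell=1}|+\big|\overline{z+\underline\Omega}-1-2m_{(0)}/r\big|\lesssim\delta.$$

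**(H5)** $\mathbf S_0=\{(u_0+U_{\rm in}(y),\,s_0+S_{\rm in}(y),\,y)\}$ is a smooth sphere in the interior of $\mathcal R$, where $U_{\rm in},S_{\rm in}$ have zero round average. It has an adapted frame with coefficients $(f_0,\underline f_0,\lambda_0)$ and $e_4'$ outgoing. It is GCM with respect to a smooth triple $J_{\rm in}$, and $\|J_{\rm in}-J\|_{\mathfrak h_N(\mathbf S_0)}\lesssim R\delta$. The triples $\Lambda_0=(\operatorname{div}'f_0)_{\ell=1}$ and $\underline\Lambda_0=(\operatorname{div}'\underline f_0)_{\ell=1}$ are $O(\delta)$. Finally,
$$\|(U_{\rm in},S_{\rm in})\|_{H^5(\mathbb S^2)}+\|R\log\lambda_0\|_{H^4(\mathbb S^2)}\le c_*.$$

We have made two conventions of [1] explicit. The last bound in (H2) is used in the proof of [1, Theorem 4.10]. At the start of [1, §4.1], $\mathbf S_0$ is taken to be a deformation supplied by [3], for which the last norm in (H5) is $O(\delta)$.

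Implicit constants depend only on $m_0$, $N$ and the implicit constants in the hypotheses.

**Theorem.** *There is $c_*>0$ such that, for $\epsilon$ and $1/R$ small enough, (H1)–(H5) imply the following. There is a smooth spacelike hypersurface $\Sigma_0$ through $\mathbf S_0$, foliated by spheres $\mathbf S$, with adapted frames and a triple $J'$ that smoothly extend the data on $\mathbf S_0$. If $\nu=e_3'+be_4'$ is tangent to $\Sigma_0$, then:*

1. *Every leaf satisfies (3).*
2. *The leaves are the level sets of $u'=c_0-r'$, with $c_0$ constant.*
3. *$\bar b=-1-2m_{(0)}/r'$.*
4. *$\nu(J')=0$.*
5. *The transversality conditions $\xi'=0$, $\omega'=0$, $\underline\eta'=-\zeta'$, $e_4'(u')=0$, $e_4'(r')=1$ hold.*
6. *$(\operatorname{div}'\eta')_{\ell=1}=(\operatorname{div}'\underline\xi')_{\ell=1}=0$.*
7. *$\|(f,\underline f,\lambda-1)\|_{\mathfrak h_{N+1}(\mathbf S)}+\|\mathfrak d'(f,\underline f,\lambda-1)\|_{\mathfrak h_N(\mathbf S)}\lesssim\delta$.*

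*These objects are unique near $\mathbf S_0$, up to the choice of $c_0$. The leaves $\mathbf S_t$ lie within $O(\delta)$ of $S(u_0+t,s_0-t)$ and satisfy $|r'-r|+|m'-m|\lesssim\delta$. They continue in both directions until they are within $O(\delta)$ of $\partial\mathcal R$.*

In particular, $\Lambda=(\operatorname{div}'f)_{\ell=1}$ and $\underline\Lambda=(\operatorname{div}'\underline f)_{\ell=1}$ are smooth extensions of $\Lambda_0,\underline\Lambda_0$.

## 3. Families of graphs

### 3.1 The background

Put $\theta=\epsilon+1/R$. Take $e_a=\iota\mathring e_a$, where $\mathring e_a$ is a local $\gamma$-orthonormal frame and $\iota$ is the positive symmetric isometry from $\gamma$ to $g$.

We identify a tensor written in the frame $e_a$, or in $e_a'$, with the tensor on $\mathbb S^2$ that has the same components in $\mathring e_a$. This is well defined because (2) commutes with rotations of the frame. The quantities $g$ and $\underline B$ keep their coordinate meaning.

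Let $\mathring\nabla$, $\Delta$ and $\langle\cdot\rangle$ be the round connection, Laplacian and average. Extend $\mathring\nabla$ trivially in $u,s$, use it to define $C^k(\mathcal R)$, and write $\nabla=\mathring\nabla+\varpi$. Put $T=\partial_u-\partial_s$.

**Lemma 1.** *In $C^{N-1}(\mathcal R)$ we have $\varpi=O(\theta)$. In $C^N(\mathcal R)$ the following are $O(\theta)$:*
$$r-R-(s-\mathring s),\quad m-m_0,\quad z-2,\quad \underline\Omega+1,\quad R^2\underline B,\quad R(r^{-2}g-\gamma),\quad R^2\Gamma_g,\quad R\Gamma_b.$$
*Moreover, for $i\le1$ and $i+j\le N$,*
$$|T^i\mathring\nabla^j(R^2\dot\kappa,\ R^2\dot{\underline\kappa},\ R^3\dot\mu,\ e_3J)|\lesssim\delta.\tag{4}$$

*Proof.* The first variation of area and (1) give
$$\partial_sr=\tfrac r2\bar\kappa,\qquad z\partial_ur=(e_3r+\Upsilon)-(\underline\Omega+\Upsilon)+\underline\Omega(1-\partial_sr).$$
With (H1), this proves the $C^0$ bounds for the list.

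Suppose the list is controlled in $C^k$, with $k<N$, and $\varpi$ in $C^{k-1}$ if $k\ge1$. By (1), the scalars in (H1) are controlled in $C^{k+1}$. The two identities above then control $r$ in $C^{k+1}$. By Koszul's formula, $\varpi$ is linear in $\underline B/z$ and in the first derivatives of $r^{-2}g-\gamma$ and $\underline B/z$. This controls $\varpi$ in $C^k$, and hence the tensors in (H1) in $C^{k+1}$.

For $m$, use the Bianchi identities
$$e_4\rho=-\tfrac32\kappa\rho+\operatorname{div}\beta-\tfrac12\hat{\underline\chi}\cdot\alpha-\zeta\cdot\beta,$$
$$e_3\rho=-\tfrac32\underline\kappa\rho-\operatorname{div}\underline\beta-\tfrac12\hat\chi\cdot\underline\alpha+(\zeta-2\eta)\cdot\underline\beta+2\underline\xi\cdot\beta.$$
The right sides are $O(\theta R^{-3})$ in $C^k$. Since $\rho=-2m/r^3+r^{-1}\Gamma_g$, we get $dm=O(\theta)$ in $C^k$, which closes the induction.

Finally, (4) follows from (H3) and $zT=e_3-(z+\underline\Omega)e_4-2\underline B$. ∎

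### 3.2 Three standard facts

For a compact interval $I\ni0$ of length at most 1, let
$$E^k=C^0(I;H^k(\mathbb S^2))\cap C^1(I;H^{k-1}(\mathbb S^2)),\qquad \|h\|_k=\sup_I\big(\|h\|_{H^k}+\|\partial_th\|_{H^{k-1}}\big).$$
The constants below do not depend on $I$.

**Products.** For $k\ge2$, $E^k$ is an algebra. If $a$ is smooth and $\|x\|_k\lesssim1$, then $\|a(t,y,x)\|_k\lesssim\|a\|_{C^k}$. Hence the differential of $x\mapsto a(\cdot,x)$ has norm $\lesssim\|a\|_{C^{k+1}}$. The same holds in $H^k$. This follows from the chain rule, $H^2\subset L^\infty$ and $H^1\subset L^4$.

**Transport** [10, Ch. 3]. If $k\ge3$ and the vector field $Z$ is bounded in $C^0H^k$, then the initial value problem for $(\partial_t+Z)h=h_1$ is uniquely solvable, and
$$\|h\|_k\lesssim\|h(0)\|_{H^k}+\|h_1\|_{C^0H^k}.$$

**Hodge estimates** [9, Ch. 2]. On the round sphere, the $H^k$ norm of a 1-form is bounded by the $H^{k-1}$ norms of its divergence and curl. The $H^k$ norm of a symmetric trace-free 2-tensor is bounded by the $H^{k-1}$ norm of its divergence.

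### 3.3 Geometry of the graphs

Let $I$ be the set of $t$ with $S(u_0+t,s_0-t)\subset\mathcal R$, and let $r_0(t)$ be the area radius of that sphere. The unknown is a triple $w=(U,S,\sigma)$ of functions on $I\times\mathbb S^2$. It defines
$$X(t,y)=(u_0+t+U,\ s_0-t+S,\ y),\qquad \mathbf S_t=X(t,\mathbb S^2),\qquad \lambda=e^{\sigma/R}.$$
Unprimed quantities are evaluated at $X$.

Let $v=(1+U_t,-1+S_t)$ be the $(u,s)$-components of $\partial_tX$. Write the part of $\partial_tX$ normal to the leaf as
$$V=\phi e_3'+\psi e_4'=X_*(\partial_t+Z),$$
where $Z$ is a vector field on $\mathbb S^2$. Then $\nu=V/\phi$.

The transversality conditions give $\eta'=\frac12p'(\nu)$ and $\underline\xi'=\frac12\underline p'(\nu)+b\zeta'$. As in [1], we use these as definitions for any family.

**Lemma 2.** *We have*
$$b=\psi/\phi,\qquad \eta'=\zeta'+\phi^{-1}\nabla'\phi,\qquad \underline\xi'=\phi^{-1}\nabla'\psi.$$

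*Proof.* The flow of $V$ maps leaves to leaves, so we may take $W$ tangent to the leaves with $[V,W]=0$. Then
$$\mathbf g(\mathbf D_Ve_4',W)=-\mathbf g(e_4',\mathbf D_WV)=2W\phi+2\phi\zeta'(W),$$
$$\mathbf g(\mathbf D_Ve_3',W)=-\mathbf g(e_3',\mathbf D_WV)=2W\psi-2\psi\zeta'(W).$$
Divide by $2\phi$. ∎

We rescale by setting
$$F=(f,\underline f,\log\lambda),\qquad \Phi=RF=(\mathsf f,\underline{\mathsf f},\sigma),\qquad \mathcal D_a=R\nabla'_{e_a'}.$$
Let $x_j$ list the angular $\mathring\nabla$-derivatives of $(U,S)$ of order $\le j$ and those of $\sigma$ of order $\le j-1$.

The symbol $O_j$ denotes a smooth function of $(t,y,x_j)$, for $|x_j|\le1$, whose $C^{N+1-j}$ norm is $O(\theta)$. Thus an angular derivative of an $O_j$ is an $O_{j+1}$. The symbol $\mathcal E$ denotes an expression $O_1\Phi+O_1\mathcal D\Phi$.

**Lemma 3.** *The graph determines $f$ and $\underline f$, and the following hold.*

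(a) *$\mathsf f=dU+O_1x_1$ and $\underline{\mathsf f}=d(U+2S)+O_1x_1$. Conversely, $d(U,S)=a(X,\Phi)\Phi$ with $\|a\|_{C^N}\lesssim1$.*

(b) *$\mathcal D=(1+O_1)\mathring\nabla+a(t,y,x_1)+\mathcal E$ with $\|a\|_{C^{N-1}}\lesssim\theta$.*

(c) *The second fundamental forms, torsion and mass aspect satisfy*
$$\begin{aligned}
R^2(\chi'-\chi)&=\mathcal D\mathsf f+\sigma\gamma+\mathcal E,\\
R^2(\underline\chi'-\underline\chi)&=\mathcal D\underline{\mathsf f}+\sigma\gamma+\mathcal E,\\
R^2(\zeta'-\zeta)&=-\mathcal D\sigma+\tfrac12(\mathsf f+\underline{\mathsf f})+\mathcal E,\\
R^3(\mu'-\mu)&=-\mathcal D\cdot R^2(\zeta'-\zeta)+O_2x_2.
\end{aligned}$$

(d) *The area form is $\mathrm{vol}'=r_0^2\big(1+R^{-1}(2S+O_1)\big)\mathrm{vol}_\gamma$.*

(e) *$(\phi,\psi)=(\frac12v_1,\ \frac12v_1+v_2)+O_1v$ and $Z=2\phi\underline B+O_1x_1v$. In particular, $Z=O_1v$.*

*Proof.* By (1), (2) and Lemma 1, the angular, $u$- and $s$-components of $Re_a'$ are
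$$Re_a,\qquad \tfrac z2\mathsf f_a,\qquad \tfrac12\underline{\mathsf f}_a+\tfrac12\underline\Omega\,\mathsf f_a,$$
up to errors $R^{-2}(\mathsf f,\underline{\mathsf f})$ with coefficients bounded in $C^N$. Also $Re_a=\mathring e_a+O(\theta)$.

Tangency to the graph means that $dU$ and $dS$ map the first component to the other two. Hence
$$(dU,dS)=\big(\mathsf f,\tfrac12(\underline{\mathsf f}-\mathsf f)\big)+O(\theta)(\mathsf f,\underline{\mathsf f}),$$
with the coefficient $O(\theta)$ in $C^N$. The inverse function theorem gives (a).

The determinant of the angular components gives $\mathrm{vol}'=(1+R^{-1}O_1)\mathrm{vol}_g$. Since $r-r_0=S+O_1$, Lemma 1 gives (d).

For (e), insert (1) and (2) into $\phi=-\frac12\mathbf g(\partial_tX,e_4')$ and $\psi=-\frac12\mathbf g(\partial_tX,e_3')$, and note that $Z$ is the angular component of $V$.

For (b) and (c), let $O(F^k)$ denote a universal smooth function of $F$ vanishing to order $k$. Modulo $O(F^2)$, (2) reads
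$$e_4'=(1+\log\lambda)e_4+f^be_b,\quad e_3'=(1-\log\lambda)e_3+\underline f^be_b,\quad e_a'=e_a+\tfrac12f_ae_3+\tfrac12\underline f_ae_4.$$
Differentiate along any vector $W$, choosing $e_a$ with $\nabla_We_a=0$ at the point considered. With all forms evaluated on $W$,
$$\begin{aligned}
p'&=(1+\log\lambda)p+qf+\nabla_Wf+\cdots,\\
\underline p'&=(1-\log\lambda)\underline p-q\underline f+\nabla_W\underline f+\cdots,\\
q'&=q-W\log\lambda+\tfrac12\underline f\cdot p-\tfrac12f\cdot\underline p+\cdots.
\end{aligned}\tag{5}$$
The dots stand for $O(F^2)\Gamma(W)+O(F)\nabla_WF$. The same computation for $\mathbf g(\mathbf D_We_a',e_b')$ gives
$$\nabla'_W-\nabla_W=O(F)\Gamma(W)+O(F)\nabla_WF.\tag{6}$$
By (6), we may replace $\nabla F$ by $\nabla'F$ in (5) and (6).

Take $W=Re_a'$. By Lemma 1, $\Gamma(W)=(\gamma_{a\cdot},-\gamma_{a\cdot},0)+O_1$. So (6) gives (b), with $a=\varpi(W)$. Applying (b) to $\Phi$ shows that $\mathcal D\Phi=\mathring\nabla\Phi+O_2x_2$, and therefore $\mathcal E=O_2x_2$.

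Since $R\Gamma(e_3)$ and $R\Gamma(e_4)$ are $O(\theta)$, we have $R\big(\Gamma(W)-\Gamma(Re_a)\big)=O_1\Phi$. Multiplying (5) by $R$ gives the first three lines of (c).

For the last line, compare the three terms in $\mu$.

- By (2) and (6), $R^3(\operatorname{div}'\zeta-\operatorname{div}\zeta)=O_2x_2$. Here we use that $R^2\zeta$ and its first derivatives are $O(\theta)$ in $C^{N-1}$.
- Since $\rho=\frac14\mathbf R(e_3,e_4,e_3,e_4)$, we have $\rho'-\rho=O(F)(\beta,\underline\beta)+O(F^2)\mathbf R$. Both $R^2(\beta,\underline\beta)$ and $R\,\mathbf R$ are $O(\theta)$ in the null frame. Thus $R^3(\rho'-\rho)=O_1\Phi$.
- The shear terms contribute half of $R^2(\hat\chi'-\hat\chi)\cdot R\hat{\underline\chi}+R\hat\chi'\cdot R^2(\hat{\underline\chi}'-\hat{\underline\chi})$, which is $O_2x_2$. ∎

Suppose $4\le k\le N$ and $w(t)$ is small in $H^{k+1}\times H^{k+1}\times H^k$. Then (b) gives, for $1\le j\le k$,
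$$\|(\mathcal D-\mathring\nabla)h\|_{H^{j-1}}\lesssim\theta\|h\|_{H^j},\qquad R^{-1}\|h\|_{\mathfrak h_j(\mathbf S_t)}\simeq\|h\|_{H^j}.\tag{7}$$
If $w$ is small in $E^{k+1}\times E^{k+1}\times E^k$, then likewise $\|(\mathcal D-\mathring\nabla)h\|_{k-1}\lesssim\theta\|h\|_k$.

Finally, Lemma 1 gives $R^2(\kappa-2/r_0)=-2S+O_1$, $R^2(\underline\kappa+2/r_0)=2S+4m_0+O_1$ and $R^3\mu=2m_0+O_1$. Together with Lemma 3, this yields
$$\begin{aligned}
R^2(\kappa'-2/r_0)&=\Delta U+2\sigma-2S+O_2,\\
R^2(\underline\kappa'+2/r_0)&=\Delta(U+2S)+2\sigma+2S+4m_0+O_2,\\
R^3\mu'&=\Delta(\sigma-U-S)+2m_0+O_3.
\end{aligned}\tag{8}$$

## 4. The contraction

Let $\Pi$ be the orthogonal projection onto round harmonics of degree $\le1$, and let $Y$ be the degree-one part of $J$. By (H2), $\|(\Delta+2)J\|_{L^2}\lesssim\theta$. Hence
$$\|J-Y\|_{H^2}\lesssim\theta,\qquad \langle Y^{(i)}Y^{(j)}\rangle=\tfrac13\delta_{ij}+O(\theta).$$
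For $J'$ near $J$, let $Q_{J'}$ be the projection onto $\ker\Pi$ along $\operatorname{span}(1,J')$. It is computed by inverting the $4\times4$ matrix $\langle(1,Y)\otimes(1,J')\rangle$, so it depends smoothly on $J'$.

**The equations.** Properties 1, 3 and 6 say that $G_1,\dots,G_6$ below vanish. The equation $G_7=0$ fixes the parameter $t$. The last column defines a linear operator $L$.

| $i$ | $G_i(w,J')$ | $L_iw$ |
|---|---|---|
| 1 | $R^2(\kappa'-2/r')$ | $\Delta U+2\sigma-2(S-\langle S\rangle)$ |
| 2 | $\frac12R^2Q_{J'}(\underline\kappa'-\kappa')$ | $(\Delta+2)(S-\langle S\rangle)$ |
| 3 | $Q_{J'}\big(R^3\mu'+\frac12R^2(\kappa'+\underline\kappa')\big)$ | $(\Delta+2)(\sigma-\langle\sigma\rangle)$ |
| 4 | $(\operatorname{div}'\eta')_{\ell=1}$ | $-8\pi\langle U_tY\rangle$ |
| 5 | $(\operatorname{div}'\underline\xi')_{\ell=1}$ | $-8\pi\langle(U_t+2S_t)Y\rangle$ |
| 6 | $\bar b+1+2m_{(0)}/r'$ | $2\langle U_t+S_t\rangle$ |
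| 7 | $\langle U_t\rangle$ | $\langle U_t\rangle$ |

We express $G$ and $Z$ through Lemmas 2 and 3 and (8). The functions $O_j$ that occur are so far defined only where $X\in\mathcal R$, which is a convex condition on $(t,U,S)$. Extend them smoothly to all $|x_j|\le1$ by Whitney's theorem [11, Ch. VI]. On convex sets this multiplies a given $C^k$ norm by a constant depending only on $k$ and the dimension. The extended equations are the geometric ones whenever $\mathbf S_t\subset\mathcal R$.

We use the spaces
$$\mathcal X=E^5\times E^5\times E^4,\qquad \mathcal Y=E^3\times(E^3\cap\ker\Pi)\times(E^2\cap\ker\Pi)\times C^0(I;\mathbb R^8),$$
and write $\|w\|$ for the norm of $\mathcal X$.

**Step 1: $L$ is triangular.** Prescribe $Lw\in\mathcal Y$ and $\Pi(U,S)(0)$. Rows 4–7 give $\partial_t\Pi(U,S)$, and hence $\Pi(U,S)$. Rows 2 and 3 give $(1-\Pi)S$ and $(1-\Pi)\sigma$. Row 1 then gives $(1-\Pi)U$ and $\Pi\sigma$. So there is exactly one solution, and
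$$\|w\|\lesssim\|Lw\|_{\mathcal Y}+|\Pi(U,S)(0)|.\tag{9}$$

**Step 2: $G$ is close to $L$.** Regard $G$ as a map from $\mathcal X\times(E^3)^3$ to $\mathcal Y$. We claim that, for $\|w\|\le c_*$ and $\|J'-J\|_3\le c_*$,
$$\|d_wG-L\|\lesssim\theta+c_*,\qquad \|d_{J'}G\|\lesssim1,\qquad \|G(0,J)\|_{\mathcal Y}\lesssim\delta.\tag{10}$$

For $j\le3$ we have $x_j\in E^{5-j}$. Since $N\ge5$, the map $w\mapsto O_j\in E^{5-j}$ and its differential are $O(\theta)$. By (8),
$$G_2=L_2w+Q_{J'}O_2,\qquad G_3=L_3w+Q_{J'}O_3.$$
By Lemma 3(d),
$$r'=r_0\big(1+R^{-1}\langle2S+O_1\rangle\big)^{1/2}.\tag{11}$$
So $R^2(2/r_0-2/r')-2\langle S\rangle$ has differential $O(\theta)$. With (8), this settles rows 1–3.

By Lemma 2 and integration by parts,
$$G_4=-\int\big(R\zeta'+\phi^{-1}\mathcal D\phi\big)\cdot\mathcal DJ'\,\frac{\mathrm{vol}'}{R^2},\qquad G_5=-\int\phi^{-1}\mathcal D\psi\cdot\mathcal DJ'\,\frac{\mathrm{vol}'}{R^2}.$$
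Here $R\zeta'=O_2$ and $\|J'-Y\|_{H^1}\lesssim\theta+c_*$. Also $m_{(0)}/R=O(\theta)$ by (H4). By Lemma 3(e), up to terms with $w$-differential $O(\theta+c_*)$, rows 4–6 are therefore
$$-4\pi\Big\langle\frac{dU_t\cdot dY}{1+U_t}\Big\rangle,\qquad -4\pi\Big\langle\frac{d(U_t+2S_t)\cdot dY}{1+U_t}\Big\rangle,\qquad 2\Big\langle\frac{U_t+S_t}{1+U_t}\Big\rangle.$$
Since $\Delta Y=-2Y$, these equal $L_4w,L_5w,L_6w$ up to quadratic terms. This proves the first bound in (10). The same formulas give the second.

At $w=0$ the leaves and frames are those of the background. There $\eta'=\eta$, $\underline\xi'=\underline\xi$ and $b=-z-\underline\Omega$. So the third bound follows from (4) and (H4).

**Step 3: the basis.** Property 4 says that $J'=J[w]$, where
$$(\partial_t+Z[w])J[w]=0,\qquad J[w](0)=J_{\rm in}.$$
By Lemma 3(e), the map $w\mapsto Z[w]\in C^0H^4$ is bounded and $O(\theta)$-Lipschitz. Hence $\|J[w]\|_4\lesssim1$. Apply the transport estimate in $H^3$ to
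$$(\partial_t+Z[w])(J[w]-J[\tilde w])=(Z[\tilde w]-Z[w])J[\tilde w],\qquad (\partial_t+Z[0])(J[0]-J)=-z^{-1}e_3J.$$
Using (4), (7) and (H5), we get
$$\|J[w]-J[\tilde w]\|_3\lesssim\theta\|w-\tilde w\|,\qquad \|J[0]-J\|_3\lesssim\delta.\tag{12}$$

**Step 4: the initial sphere.** Rows 1–3 contain no time derivative, so their estimates also hold at the fixed time $t=0$. Let $\|\cdot\|_\circ$ be the norm of $H^5\times H^5\times H^4$. For $w,\tilde w$ in its $c_*$-ball, with $c_*$ small, we obtain
$$\|w-\tilde w\|_\circ\lesssim\|G_{\le3}(w,J_{\rm in})-G_{\le3}(\tilde w,J_{\rm in})\|_{H^3\times H^3\times H^2}+|\Pi(U-\tilde U,S-\tilde S)|.\tag{13}$$
Take $w=w_{\rm in}:=(U_{\rm in},S_{\rm in},R\log\lambda_0)$ and $\tilde w=0$. This gives $\|w_{\rm in}\|_\circ\lesssim\delta+|\Pi(U_{\rm in},S_{\rm in})|$.

The means of $U_{\rm in}$ and $S_{\rm in}$ vanish. Lemma 3(a) and integration by parts give
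$$(\Lambda_0,\underline\Lambda_0)=-8\pi\big(\langle U_{\rm in}Y\rangle,\ \langle(U_{\rm in}+2S_{\rm in})Y\rangle\big)+O(\theta\|w_{\rm in}\|_\circ).$$
Hence $\|w_{\rm in}\|_\circ\lesssim\delta$.

**Step 5: the fixed point.** Define $\mathcal Tw=\hat w$ by
$$L\hat w=Lw-G(w,J[w]),\qquad \Pi(\hat U,\hat S)(0)=\Pi(U_{\rm in},S_{\rm in}).$$
By (9), (10), (12) and Step 4, we have $\|\mathcal T0\|\lesssim\delta$, and $\mathcal T$ is $O(\theta+c_*)$-Lipschitz on the ball $\|w\|\le c_*$.

Fix $c_*$ small, and then take $\theta\ll c_*$. Then $\mathcal T$ is a $\frac12$-contraction of the ball. Its unique fixed point satisfies
$$G(w,J[w])=0,\qquad \|w\|\lesssim\delta.\tag{14}$$
By (13), $w(0)=w_{\rm in}$. The same argument, with the same constants, works on every compact subinterval containing 0.

## 5. Smoothness and properties 1–6

The iterates $w_i=\mathcal T^i0$ and $J_i=J[w_i]$ are smooth. Let $D^n$ be a product of $n$ operators, each either $\partial_t$ or the Lie derivative along one of the three rotation fields. We show by induction on $n$ that $\sup_i\|D^nw_i\|<\infty$.

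Assume this for all orders below $n$. In what follows, $C_n$ may depend on higher norms of the data but not on $i$, and $C$ is independent of both $n$ and $i$.

By the induction hypothesis, $\partial_t^kZ[w_i]$ is bounded in $C^0H^{n+3-k}$ for $k<n$. The transport estimate bounds $J_i$ in $C^0H^{n+3}$. The transport equation then bounds $\partial_t^kJ_i$ in $C^0H^{n+3-k}$ for $k\le n$. Consequently $\partial_tD^nJ_i+(D^nZ[w_i])J_i$ is bounded in $C^0H^2$, and
$$\|D^jJ_i\|_3\le C_n\quad(j<n),\qquad \|D^nJ_i\|_3\le C\theta\|D^nw_i\|+C_n.$$

The maps $G$ and $L$ are built from smooth pointwise functions and from $\mathring\nabla$, $\partial_t$ and $\langle\cdot\rangle$. These three operators commute with $D$. By the chain rule,
$$D^n[G(w_i,J_i)]=d_wG\,D^nw_i+d_{J'}G\,D^nJ_i+(\text{terms of lower order in }D).$$
The lower-order terms are bounded in $\mathcal Y$ by the product estimate. The same applies to $L$. Also, $|\Pi D^n(U,S)_{i+1}(0)|\le C_n$ by the induction hypothesis.

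Now (9) and (10) give
$$\|D^nw_{i+1}\|\le C(\theta+c_*)\|D^nw_i\|+C_n\le\tfrac12\|D^nw_i\|+C_n.$$
This closes the induction, so $w$ and $J'=J[w]$ are smooth.

Let $I_0\subset I$ be the largest open interval around 0 on which $\mathbf S_t$ lies in the interior of $\mathcal R$. Put $\Sigma_0=X(I_0\times\mathbb S^2)$. By (14), it has the position and extent claimed.

It is embedded because $1+U_t>0$. It is spacelike because $\mathbf g(\nu,\nu)=-4b=4+O(\theta)$. Properties 1, 3, 4 and 6 hold by construction. By (11), $dr'/dt=-1+O(\theta)$, which gives property 2.

For property 5, extend the frame by the outgoing geodesic foliation generated by $e_4'$ from the leaves, with $u'$ constant on the generators. Then $\Gamma'(e_4')=(0,-2\zeta',0)$, and $e_4'(r')=\frac{r'}2\overline{\kappa'}=1$ on $\Sigma_0$.

## 6. The estimate

Work on a compact subinterval of $I_0$ containing 0. Suppose that, for some $4\le k\le N$,
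$$\|(U,S)\|_{k+1}+\|\sigma\|_k\lesssim\delta.\tag{15}$$
For $k=4$ this is (14). Lemma 3 gives $\|\Phi\|_k+\|\mathcal D\Phi\|_{k-1}\lesssim\delta$. We shall gain one derivative:
$$\|\mathcal D\Phi\|_k\lesssim\delta.\tag{16}$$

**The sources.** Let $a$ be a finite sum of products $a_1(u,s,y)a_2(y)$, with $(\partial_u,\partial_s)a_1$ bounded in $C^{N-1}$ and $a_2$ bounded in $H^N$. For $i\le1$ and $i+j\le k$, the chain rule gives
$$\big\|\partial_t^i\mathring\nabla^j(a\circ X)-(T^i\mathring\nabla^ja)\circ X\big\|_{L^2}\lesssim\delta,\tag{17}$$
because every term in the difference has a derivative of $(U,S)$ as a factor.

Take $a=e_3J=2\underline B\cdot dJ$. By (4), (17) and Lemma 3(e), the right side of
$$(\partial_t+Z)(J'-J)=-\phi\,e_3J+O_1x_1v\cdot dJ$$
is $O(\delta)$ in $H^k$. The initial value of $J'-J$ is $O(\delta)$ in $H^k$ by (7) and (H5). Hence $\|J'-J\|_k\lesssim\delta$.

Next let $h$ be one of $R^2\kappa$, $R^2\underline\kappa$, $R^3\mu$, and let $h'$ be its primed version. On the background spheres write
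$$h=h_0(u,s)+h_1(u,s)\cdot J+Q_Jh.$$
By Lemma 1, $h_1$ is bounded, and the differentials of $h,h_0,h_1$ are bounded in $C^{N-1}$.

By (H3), $Q_Jh$ equals $Q_J$ applied to the corresponding dotted quantity. So (4) and (17) give $\|(Q_Jh)\circ X\|_k\lesssim\delta$. By (17) and the mean value theorem, $(h_0,h_1)\circ X$ differs from $(h_0,h_1)(u_0+t,s_0-t)$ by $O(\delta)$ in $E^k$.

Since $\|J'-J\|_k\lesssim\delta$ and $Q_{J'}h'=0$, it follows that $\|Q_{J'}(h'-h)\|_k\lesssim\delta$. The rest of $h'-h$ lies in $\operatorname{span}(1,J')$ and is determined by $\Pi(h'-h)$, which is $O(\delta)$ in $C^1_t$ by Lemma 3(c). Therefore
$$\big\|\big(R^2(\kappa'-\kappa),\ R^2(\underline\kappa'-\underline\kappa),\ R^3(\mu'-\mu)\big)\big\|_k\lesssim\delta.\tag{18}$$

**The elliptic gain.** The round Hodge estimates hold in $E^k$, since their operators commute with $\partial_t$. By the $E^k$ version of (7), they also hold with $\mathcal D$ in place of $\mathring\nabla$.

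Put $M=\delta+\theta\|\mathcal D\Phi\|_k$, which is finite by §5. Then $\|\mathcal E\|_k\lesssim M$.

The tensors $\chi$ and $\chi'$ are symmetric. So Lemma 3(c) and (18) show that the trace and antisymmetric part of $\mathcal D\mathsf f$ are $O(M)$ in $E^k$. For the remaining part, the Ricci identity gives
$$\nabla'^a\big(\nabla'_af_b+\nabla'_bf_a-\delta_{ab}\operatorname{div}'f\big)=\nabla'_b\operatorname{div}'f+\nabla'^a\big(\nabla'_af_b-\nabla'_bf_a\big)+2K'f_b.$$
By the Gauss equation $K'=-\rho'-\frac14\kappa'\underline\kappa'+\frac12\hat\chi'\cdot\hat{\underline\chi}'$, the function $R^2K'$ is bounded in $E^{k-1}$. The Hodge estimate now gives $\|\mathcal D\mathsf f\|_k\lesssim M$. The same argument applies to $\underline{\mathsf f}$.

The form $\mathcal D\sigma$ is curl-free. By Lemma 3(c), its divergence is
$$R^3(\mu'-\mu)+\mathcal D\cdot\big(\tfrac12(\mathsf f+\underline{\mathsf f})+\mathcal E\big)+O_2x_2,$$
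which is $O(M)$ in $E^{k-1}$. Thus $\|\mathcal D\Phi\|_k\lesssim M$. Absorbing the term with $\theta$ proves (16).

If $k<N$, then (16) and Lemma 3(b) give $\|\Phi\|_{k+1}\lesssim\delta$. Lemma 3(a) then gives (15) for $k+1$. So (15) and (16) hold for $k=N$, and (7) yields
$$\|F\|_{\mathfrak h_{N+1}(\mathbf S)}\lesssim\delta.$$

**The normal derivatives.** By (6), $\nabla'_V$ equals $\partial_t+\mathring\nabla_Z$ plus a zeroth-order term bounded in $H^{N-1}$. Hence $\nabla'_V\Phi$ and $\nabla'_V\mathcal D\Phi$ are $O(\delta)$ in $H^{N-1}$.

The leaf metric evolves by $\mathcal L_Vg'=2\Theta$, where $\Theta=\phi\underline\chi'+\psi\chi'$. By (16) and Lemma 3(c), $\Theta$ is bounded in $H^N$. The variation formula for the Levi-Civita connection gives
$$[\nabla'_V,\mathcal D]\Phi=\Theta*\mathcal D\Phi+\mathcal D\Theta*\Phi,$$
where $*$ denotes contractions with constant coefficients. Thus $\|\nabla'_V\Phi\|_{H^N}\lesssim\delta$.

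Now take $W=e_4'$ in (5). We have $\Gamma'(e_4')=(0,-2\zeta',0)$ and $\Gamma(e_4)=(0,-2\zeta,0)$, and all background Ricci coefficients are $O(R^{-1})$. So $R\nabla_4'\Phi$ is a linear combination of $R^2(\zeta'-\zeta)$ and $\Phi$, with coefficients bounded in $H^N$. Hence $\|R\nabla_4'\Phi\|_{H^N}\lesssim\delta$.

Finally, $\nabla_3'=\phi^{-1}\nabla'_V-b\nabla_4'$, and $\phi^{-1}$, $b$ and $\lambda$ are bounded in $H^N$. With (7) and $d\lambda=\lambda\,d\log\lambda$, this proves property 7.

By (11), $r'-r_0$ is Lipschitz in $w$, and it vanishes at $w=0$. So $|r'-r|\lesssim\delta$. Gauss–Bonnet gives $m'=\frac{r'}{8\pi}\int\mu'$. By (8) and Lemma 3(d), this is also Lipschitz in $w$, so $|m'-m|\lesssim\delta$.

## 7. Uniqueness

Consider another smooth foliated hypersurface with properties 1–7 and the same data on $\mathbf S_0$. Its leaves near $\mathbf S_0$ are graphs. Choose any regular parameter for them. Lemmas 2 and 3(e) apply, with $v$ the derivative of $(u,s)$ in that parameter, and $\phi$ does not vanish.

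On $\mathbf S_0$, property 7 and (5) with $W=e_3'$ show that $R\eta'$ and $R\underline\xi'$ are $O(\theta)$ in $H^3$. So is $R\zeta'$. Multiply the parameter by a suitable constant. Lemma 2 then gives
$$\phi=\tfrac12+O(\theta),\qquad \psi=\text{const}+O(\theta)\qquad\text{in }H^4.$$
Property 3 forces the constant to be $-\frac12+O(\theta)$. By Lemma 3(e), $v=(1,-1)+O(\theta)$ in $H^4$.

We may therefore use $t=\langle u\rangle-u_0$ as the parameter, which makes $G_7=0$. At $t=0$ we then have $\|(U_t,S_t)\|_{H^4}\lesssim\theta$. By property 7, $\sigma_t=\phi\,\nu(\sigma)-Z(\sigma)$ is $O(\delta)$ in $H^3$.

Since $\|w_{\rm in}\|_\circ\lesssim\delta$ and $\theta\ll c_*$, continuity gives $\|w\|\le c_*$ on a short interval around 0. On that interval the family is a fixed point of $\mathcal T$, so it coincides with ours. This completes the proof of the theorem. ∎
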